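\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gp}{\widehat{G}_p}
\newcommand{\Up}{\widehat{U}_p}
\newcommand{\Vp}{\widehat{V}_p}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Pro-$p$ completions of $PD_3$-groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillman and Kochloukova, refining a theorem of Kochloukova and Zalesskii,
divided the pro-$p$ completions of orientable $PD_3$-groups into four classes.
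We give a short proof of their classification which does not assume the earlier
theorem, and which uses no spectral sequences, periodic cohomology or theory
of ends. The main step is a cup product argument, showing that an open subgroup
of positive deficiency either is $\Z_p$ or has a subgroup of index $p$ with
larger deficiency.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. A pro-$p$ group $P$ is a \emph{pro-$p$ $PD_n$-group} if the
groups $H^i(P;\F_p)$ are finite and vanish for $i>n$, $H^n(P;\F_p)\cong\F_p$,
and the cup product pairings into $H^n(P;\F_p)$ are nonsingular
\cite[I.4.5]{Serre}. Equivalently, $P$ has type $FP_\infty$ and cohomological
dimension $n$, and $\Ext^i_{\Z_p[[P]]}(\Z_p,\Z_p[[P]])$ is $\Z_p$ for $i=n$ and
is $0$ otherwise \cite{SW}. It is \emph{orientable} if it acts trivially on
this copy of $\Z_p$.

The pro-$p$ completion of an abstract $PD_3$-group need not satisfy Poincar\'e
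duality. Conditions under which it does were found by Reznikov \cite{Rez}, for
3-manifold groups, by Weigel \cite{Wei}, and by Kochloukova and Zalesskii
\cite{KZ}. The last two authors also described what else can happen, and their
list was made more precise by Hillman and Kochloukova. The result is the
following theorem \cite[Thm A]{HK}, of which we give a new proof.

\medskip
{\bf Theorem A.} {\it The pro-$p$ completion $\Gp$ of an orientable
$PD_3$-group $G$ satisfies one, and only one, of the following:

a) it is a finite cyclic group or a generalized quaternion group;

b) it is an orientable pro-$p$ $PD_3$-group;

c) it has subgroups of finite index with arbitrarily large deficiency;

d) it is $\Z_p$, or $p=2$ and it is the pro-$2$ completion
$\widehat{D_\infty}_2=\Z_2\rtimes\{\pm1\}$ of the infinite dihedral group.}

\medskip
The proof in \cite{HK} starts from \cite[Thm B]{KZ}, which is the same statement
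with ``finite'' in (a) and ``virtually $\Z_p$'' in (d). These two cases are then
narrowed down by means of spectral sequences, the structure of two-ended groups,
Strebel's theorem on subgroups of infinite index, and the theory of groups with
periodic cohomology. None of these results is used here. In particular,
\cite[Thm B]{KZ} is proved along the way.

Our argument runs as follows. The deficiency of an open subgroup $\Up$ of $\Gp$
is the dimension of $H^2(U;\F_p)$ modulo the classes which die on passing to
smaller open subgroups. If it is always $0$ and $\Gp$ is infinite then $G$ and
$\Gp$ have the same cohomology, and (b) holds. Suppose instead that some class
$w$ survives. Since $H^3(U;\F_p)$ has dimension $1$, either $\Up\cong\Z_p$ or
$x\cup w=0$ for some nonzero $x:U\to\F_p$. In the latter case a new surviving
class appears on $\Ker(x)$, and repeating this step gives (c). The precise
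forms of (a) and (d) follow on excluding two groups, $\Z/p\times\Z/p$ and
$\Z_p\times\Z/p$, as open subgroups.

The idea of relating deficiency to (co)homology in degree $2$ comes from
\cite{KZ}, where the cases are governed by $\varprojlim H_2(U;\F_p)$ (see
\cite[\S2]{HK}). By duality this limit is the module of ends
$H^1(\Gp;\F_p[[\Gp]])$. The closest relative of our main step is therefore
Korenev's pro-$p$ version of Hopf's theorem on ends \cite{Kor}, for which
Wingberg \cite{Win} gave a short proof by decomposing the augmentation ideal of
the completed group algebra. We replace that theorem by Lemma \ref{new class},
a calculation with a module of order $p^2$. Of the other ingredients, Lemma
\ref{compare} is a form of Serre's exercise on good groups \cite[I.2.6]{Serre},
and Lemma \ref{virtual} is the usual argument for virtually cyclic groups. The
use of deficiency to exclude $\Z/p\times\Z/p$ is classical for 3-manifold groups
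\cite{Eps}; see also \cite{Tei} for an analogue of (a) for nilpotent quotients.

Section \ref{prelim} fixes notation and lists the textbook facts that we assume.
Section \ref{aux} contains three lemmas which do not involve duality, and
Theorem A is proved in Section \ref{main}. We do not consider the results of
\cite{HK} in dimensions $4$ and $5$.

\section{Preliminaries}\label{prelim}

Cohomology of pro-$p$ groups is continuous, and coefficients which are not
shown are $\F_p$. We write $h^i(-)=\dim H^i(-)$. The deficiency of a finitely
presentable pro-$p$ group $P$ is $\df(P)=h^1(P)-h^2(P)$, since $h^1(P)$ and
$h^2(P)$ count the generators and relations in a minimal presentation
\cite[I.4.2, I.4.3]{Serre}. Thus finite cyclic $p$-groups have deficiency $0$,
while $\df(\Z_p)=1$ and $\df(\Z/p\times\Z/p)=2-3=-1$. In a finitely generated
pro-$p$ group the subgroups of finite index are the open subgroups
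\cite[Thm 1.17]{DDMS}.

A subgroup $V$ of an abstract group $G$ is \emph{$p$-open} if it contains a
normal subgroup $N$ of $G$ of $p$-power index. A $p$-open subgroup of $V$ is
then $p$-open in $G$. (A normal subgroup of $p$-power index in $N$ has finitely
many $G$-conjugates, and their intersection again has $p$-power index.) Hence
the closure of the image of $V$ in $\Gp$ is $\Vp$, and $V\mapsto\Vp$ is an
index-preserving bijection from the $p$-open subgroups of $G$ to the open
subgroups of $\Gp$.

By a \emph{finite $\Gp$-module} we mean a finite abelian $p$-group $M$ with a
continuous action of $\Gp$. The canonical map $G\to\Gp$ induces homomorphisms
\[
j^n:H^n(\Gp;M)\to H^n(G;M),
\]
which commute with restrictions, connecting homomorphisms and cup products.
We call a class in $H^n(G;M)$ \emph{effaceable} if it restricts to $0$ on some
$p$-open subgroup. For any $p$-open $V$, a class is effaceable if and only if
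its restriction to $V$ is effaceable.

An orientable $PD_3$-group $G$ is finitely generated, and its subgroups of finite
index are orientable $PD_3$-groups. There are isomorphisms
$H^i(G;M)\cong H_{3-i}(G;M)$, natural in $M$, and the cup product pairings
$H^i(G)\times H^{3-i}(G)\to H^3(G)\cong\F_p$ are nonsingular
\cite[VIII.10]{Brown}.

We need two facts from group theory. A finite $p$-group with exactly one subgroup
of order $p$ is cyclic or generalized quaternion \cite[5.3.6]{Rob}. If $A$ is a
central subgroup of finite index $m$ in a group $C$ then $c\mapsto c^m$ is a
homomorphism from $C$ to $A$, namely the transfer \cite[10.1.3]{Rob}.

\section{Some auxiliary results}\label{aux}

In this section $G$ is an arbitrary group.

\begin{lemma}\label{compare}
Let $n\geq1$, and suppose that every class in $H^i(G;M)$ is effaceable, for
$0<i<n$ and all finite $\Gp$-modules $M$. Then, for all such $M$, the map $j^n$
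is injective and its image is the set of effaceable classes.
Classes of degree $1$ are always effaceable. Thus $j^1$ is always bijective, and
the conclusion always holds for $n=2$.
\end{lemma}

\begin{proof}
The map $j^{n-1}$ is bijective for all finite $\Gp$-modules. If $n=1$ this is
because $G$ has dense image in $\Gp$, and if $n>1$ it holds by induction on $n$.

Let $V$ be a $p$-open normal subgroup of $G$. Embed $M$ as the constant functions
in the finite $\Gp$-module $I$ of all functions $G/V\to M$, with the diagonal
action. Shapiro's Lemma identifies $H^n(G;M)\to H^n(G;I)$ with restriction to
$V$, and so the connecting homomorphism gives
\[
\Coker\big(H^{n-1}(G;I)\to H^{n-1}(G;I/M)\big)\cong
\Ker\big(H^n(G;M)\to H^n(V;M)\big).
\]
The same holds with $\Gp$ and $\Vp$ in place of $G$ and $V$. Since $j^{n-1}$
identifies the two cokernels, $j^n$ identifies the two kernels. Now take the
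directed union of the kernels over all $V$. For $G$ this is the set of effaceable
classes. For $\Gp$ it is all of $H^n(\Gp;M)$, since each continuous class is
inflated from a finite quotient.

Finally, a $1$-cocycle $G\to M$ restricts to a homomorphism on the kernel of the
action on $M$, and the kernel of this homomorphism is $p$-open.
\end{proof}

Let $D(G)$ be the cokernel of $j^2:H^2(\Gp)\to H^2(G)$. By Lemma \ref{compare}
this is the quotient of $H^2(G)$ by the effaceable classes. Hence
\emph{restriction $D(G)\to D(V)$ is injective for every $p$-open subgroup $V$}.
The next lemma is the main point of the paper.

\begin{lemma}\label{new class}
Suppose that $w\in H^2(G)$ is not effaceable, and that $x\cup w=0$ for some
nonzero $x\in H^1(G)=\Hom(G,\F_p)$. Let $V=\Ker(x)$. Then the injection
$D(G)\to D(V)$ is not onto.
\end{lemma}

\begin{proof}
Let $G$ act on $E=\F_pe_0\oplus\F_pe_1$ by $ge_0=e_0$ and $ge_1=e_1+x(g)e_0$.
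If $c$ is a $2$-cocycle representing $w$ then the $E$-valued cochain $ce_1$ has
coboundary $(g,h,k)\mapsto x(g)c(h,k)e_0$, that is, $(x\cup c)e_0$. By
hypothesis there is an $\F_p$-valued $2$-cochain $b$ with $db=-x\cup c$, and
then $be_0+ce_1$ is a cocycle. As $V$ acts trivially on $E$, the class of this
cocycle restricts to
\[
v\otimes e_0+w|_V\otimes e_1\ \in\ H^2(V)\otimes E=H^2(V;E),
\]
where $v$ is the class of $b|_V$.

The conjugation action of $G$ on $H^2(V;E)$ is the diagonal action on the tensor
product, and conjugation fixes all classes restricted from $G$. Apply an element
$g$ with $x(g)=1$, and compare the coefficients of $e_0$. This gives
\[
gv+w|_V=v.
\]
Conjugation preserves effaceability, so $G$ acts on $D(V)$, and it fixes the image
of $D(G)$ pointwise. Since $w|_V$ is nonzero in $D(V)$, the class of $v$ in $D(V)$
is not fixed by $g$. Hence it is not in the image of $D(G)$.
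\end{proof}

\begin{lemma}\label{virtual}
Let $P$ be a pro-$p$ group with an open subgroup isomorphic to $\Z_p$, but none
isomorphic to $\Z_p\times\Z/p$. Then $P\cong\Z_p$, or $p=2$ and
$P\cong\widehat{D_\infty}_2$.
\end{lemma}

\begin{proof}
Let $A\cong\Z_p$ be an open normal subgroup, and let $C$ be its centralizer.
An element of order $p$ in $C$ would, together with $A$, generate an open subgroup
$\Z_p\times\Z/p$. Thus $C$ is torsion-free, and so the continuous homomorphism
$c\mapsto c^{[C:A]}$ embeds $C$ in $A$. Hence $C\cong\Z_p$.

The finite $p$-group $P/C$ embeds in $\Aut(A)=\Z_p^\times$. Therefore either
$P=C$, or $p=2$ and $P/C=\{\pm1\}$. In the latter case an element $s\notin C$
inverts $A$, and hence inverts $C$. It also commutes with $s^2\in C$, and so
$s^2=1$. Thus $P\cong\Z_2\rtimes\{\pm1\}$.
\end{proof}

\section{Pro-$p$ completions of $PD_3$-groups}\label{main}

From now on $G$ is an orientable $PD_3$-group and $U$ denotes a $p$-open subgroup
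of $G$. Thus $U$ is an orientable $PD_3$-group, and $\Up$ is a typical open
subgroup of $\Gp$. By Lemma \ref{compare} and duality,
$h^1(\Up)=h^1(U)=h^2(U)$, and $H^2(\Up)$ embeds in $H^2(U)$. Therefore
\begin{equation}\label{def}
\df(\Up)=h^2(U)-h^2(\Up)=\dim D(U)\geq0.
\end{equation}

\begin{proposition}\label{positive}
If $\df(\Up)>0$ and $\Up\not\cong\Z_p$ then $U$ has a normal subgroup $V$ of index
$p$ with $\df(\Vp)>\df(\Up)$. Moreover, case (c) of Theorem A holds.
\end{proposition}

\begin{proof}
The group $\Up$ is neither finite cyclic nor $\Z_p$, and so $h^1(U)\geq2$.
By \eqref{def} there is a class $w\in H^2(U)$ which is not effaceable. The linear
map $x\mapsto x\cup w$ from $H^1(U)$ to $H^3(U)\cong\F_p$ vanishes on some
$x\neq0$. Let $V=\Ker(x)$. Then $\df(\Vp)>\df(\Up)$, by Lemma \ref{new class} and
\eqref{def}. In particular $\df(\Vp)\geq2$, so $\Vp\not\cong\Z_p$, and the argument
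may be repeated indefinitely.
\end{proof}

\begin{proposition}\label{zero}
If $\Gp$ is infinite and all its open subgroups have deficiency $0$ then $\Gp$ is
an orientable pro-$p$ $PD_3$-group.
\end{proposition}

\begin{proof}
We claim that every class in $H^i(U;M)$ is effaceable, for all $i>0$, all $U$ and
all finite $\Up$-modules $M$. Suppose first that $M=\F_p$. The claim holds for
$i=1$ by Lemma \ref{compare}, for $i=2$ by \eqref{def}, and trivially for $i>3$.
Since $\Up\neq1$ there is a nonzero $x\in H^1(U)$. By duality $H^3(U)$ is spanned
by a product $x\cup w$, and this restricts to $0$ on $\Ker(x)$. (The same device
is applied to surface groups in \cite[Lemma 3.1]{HK}.) In general, a nonzero $M$
has a submodule $M'$ with $M/M'\cong\F_p$. On a suitable $p$-open subgroup $V$ of
$U$ a given class has image $0$ in $H^i(V;M/M')$, and so comes from $H^i(V;M')$.
The claim follows by induction on $|M|$.

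By Lemma \ref{compare}, the maps $j^n:H^n(\Gp;M)\to H^n(G;M)$ are bijective for all
$n$ and all finite $\Gp$-modules $M$. In particular the rings $H^*(\Gp)$ and
$H^*(G)$ are isomorphic, and so $\Gp$ is a pro-$p$ $PD_3$-group.

To check orientability, write $\Z_p[[\Gp]]$ as the inverse limit of the finite
group rings $R=(\Z/p^k)[G/V]$, with $k\geq1$ and $V$ normal and $p$-open in $G$.
Since $\Gp$ has type $FP_\infty$, there are isomorphisms of right modules
\[
\Ext^3_{\Z_p[[\Gp]]}(\Z_p,\Z_p[[\Gp]])\cong\varprojlim H^3(\Gp;R)
\cong\varprojlim H^3(G;R)\cong\varprojlim H_0(G;R).
\]
The right action on each $H_0(G;R)=\Z/p^k$ is trivial, as required.
\end{proof}

\begin{lemma}\label{excluded}
No open subgroup of $\Gp$ is isomorphic to $\Z/p\times\Z/p$ or to
$\Z_p\times\Z/p$.
\end{lemma}

\begin{proof}
The first group has deficiency $-1$, and is excluded by \eqref{def}.

Suppose that $\Up\cong\Z_p\times\Z/p$, and let $t,x$ be the basis of
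$H^1(\Up)=H^1(U)$ given by the first and second factors. We write cup products by
juxtaposition. Then $t^2=0$, since $H^2(\Z_p)=0$. The cocycle
$(g,h)\mapsto t(g)x(h)$ is not symmetric, whereas every $\F_p$-valued
$2$-coboundary on an abelian group is symmetric. Hence $tx$ is nonzero in
$H^2(\Up)$, and so in $H^2(U)$. Since $t\cdot tx=0$, duality forces $tx^2\neq0$ in
$H^3(U)$.

If $p$ is odd this is impossible, for $x^2=0$. If $p=2$, let $\beta$ be the
Bockstein homomorphism of $0\to\Z/2\to\Z/4\to\Z/2\to0$. This is a derivation which
squares classes of degree $1$, and so $tx^2=\beta(tx)$. But
$\beta:H^2(U)\to H^3(U)$ is zero, because duality identifies the next map
$H^3(U;\Z/2)\to H^3(U;\Z/4)$ of the long exact sequence with the inclusion
$\Z/2\to\Z/4$. Again we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose first that $\Gp$ is finite. If it is nontrivial then it has a central
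subgroup of order $p$. There is no other subgroup of order $p$, for the two would
generate $\Z/p\times\Z/p$, contrary to Lemma \ref{excluded}. Hence (a) holds.

Now let $\Gp$ be infinite. If all its open subgroups have deficiency $0$ then (b)
holds, by Proposition \ref{zero}. Otherwise $\df(\Up)>0$ for some $U$, by
\eqref{def}. If $\Up\not\cong\Z_p$ then (c) holds, by Proposition \ref{positive}.
If $\Up\cong\Z_p$ then (d) holds, by Lemmas \ref{excluded} and \ref{virtual}.

It remains to see that the cases are disjoint. The group is finite in case (a)
and infinite in the others. In case (b) every open subgroup is a pro-$p$
$PD_3$-group \cite[I.4.5]{Serre}, and so has deficiency $0$. This excludes (c),
and also (d), in which there is an open subgroup $\Z_p$. In case (d) every open
subgroup is generated by at most two elements, and so (c) does not hold.
\end{proof}

{\it Remark.} Proposition \ref{positive} is not a general fact about pro-$p$
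groups: every open subgroup of $\Z_p^2$ has deficiency $1$. In Proposition
\ref{zero} it is not enough to assume that $\Gp$ itself has deficiency $0$, since
$\df(\widehat{D_\infty}_2)=0$. Aspherical 3-manifolds realizing this group, and
each of the four cases, are described in \cite[\S5]{HK}.

\end{document}
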